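\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\atanh}{\operatorname{atanh}}

\title{The Courtade--Kumar Inequality for Many Output Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a uniformly random point of $\{0,1\}^n$, and let $Y$ be a copy of
$X$ with independent bit errors of probability $p$. By the recently proved
Courtade--Kumar inequality, no one-bit function of $X$ tells more about $Y$
than a coordinate does. We extend this inequality to $k$ output bits and find
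its range of validity at low noise. Put $\lambda=\log_2(1/p)$. For fixed
$\varepsilon>0$ and small $p$, the bound $I(Q(X);Y)\le k(1-H_2(p))$ holds in
every dimension and for every $k$-bit map $Q$ if
$k\le(1-\varepsilon)\lambda\log_2\lambda$, with equality only for partitions
into subcubes. It fails if $k\ge(1+\varepsilon)\lambda\log_2\lambda$. The key
estimate is an entropy inequality for a single cell of $Q$. For $p$ near $1/2$
we prove the bound for two bits and disprove it for seven, which refutes a
conjecture of Mahdavifar and Beirami.
\end{abstract}

\section{Introduction}\label{sec:intro}
Draw $X$ uniformly from $\{0,1\}^n$, and form $Y$ by flipping its coordinates
independently with probability $p\in(0,1/2)$. If $X$ must be summarized in $k$
bits, is it most informative about $Y$ to report $k$ coordinates? With $H_2$
denoting binary entropy, this would mean that
\begin{equation}\label{eq:kbit}
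 I(Q(X);Y)\le k\bigl(1-H_2(p)\bigr)
 \quad\text{for every $n$ and every }Q:\{0,1\}^n\to\{0,1\}^k .
\end{equation}
Appending a fresh coordinate turns a counterexample for $k$ into one for
$k+1$. The problem is therefore to find
\[
 k^*(p)=\sup\{k:\ \eqref{eq:kbit}\text{ holds}\}.
\]
The conjecture of Courtade and Kumar \cite{CK}, which is the main theorem of
Chen, Gohari, Javanmard, Lin, Mirrokni, Nair, and Woodruff \cite{CGJ}, says that
$k^*(p)\ge1$. We show that $k^*(p)$ tends to infinity as $p\to0$, and we find
its asymptotic value. The sets $Q^{-1}(a)$ are called the \emph{cells} of $Q$.

\begin{theorem}[Multibit Courtade--Kumar inequality]\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $p_0>0$ such that the following hold
for $0<p\le p_0$ and $\lambda=\log_2(1/p)$.
\begin{enumerate}
\item[\textup{(i)}] If $k\le(1-\varepsilon)\lambda\log_2\lambda$, then
\eqref{eq:kbit} is true. A map attains equality if and only if its cells are
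$2^k$ subcubes of codimension $k$.
\item[\textup{(ii)}] If $k\ge(1+\varepsilon)\lambda\log_2\lambda$, then
\eqref{eq:kbit} is false.
\end{enumerate}
In particular, $k^*(p)\sim\log_2(1/p)\,\log_2\log_2(1/p)$ as $p\to0$.
\end{theorem}

Thus, for every $k$, coordinate projections are optimal on an interval of noise
levels that does not depend on the dimension. At the other end of the noise
range, $k^*$ again exceeds one, but it is small.

\begin{theorem}[High noise]\label{thm:high}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] There is $p_1<1/2$ such that, for $p_1\le p<1/2$ and every
$n$, each map $Q$ with at most $M$ values satisfies
$I(Q(X);Y)\le\frac M2(1-H_2(p))$. This is sharp for $M=2,3,4$, and it gives
$k^*(p)\ge2$.
\item[\textup{(ii)}] For $0.42\le p<1/2$, inequality \eqref{eq:kbit} fails with
$k=7$ and $n=14$. Hence $k^*(p)\le6$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
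The strong data-processing inequality of Ahlswede and G\'acs \cite{AG} bounds
the left side of \eqref{eq:kbit} by $k(1-2p)^2$. For $k=1$, Ordentlich,
Shayevitz, and Weinstein obtained the sharp bound in a low-noise range that
depends on $n$ \cite{OSW}. Samorodnitsky obtained it in a high-noise range that
does not \cite{Sam}. Several complete proofs appeared in 2026
\cite{CGJ,KT,MB,KS,OAI1}.

The one-bit theorem has since been strengthened. Ky and Tran proved stability
\cite{KT2}, and Kramer and Saglam gave a bound that depends on the mean
\cite{KS}. Two manuscripts of OpenAI treat randomized binary outputs and the
Hellinger conjecture \cite{OAI1,OAI2}. Other moments of the posterior are
treated by Yu \cite{Yu2} and by Javanmard, Mirrokni, and Woodruff \cite{JMW}.

Less is known for $k\ge2$. Huleihel and Ordentlich proved the bound in the
special dimension $n=k+1$ \cite{HO}. Chandar and Tchamkerten used perfect codes
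to violate it for $k\ge11$ \cite{CT}. Mahdavifar and Beirami proved it for
affine maps, found violations for all $k\ge8$, and conjectured that it holds at
every noise level for $2\le k\le7$ \cite{MB}. To our knowledge,
$k^*(p)\ge2$ had not been established for any $p\in(0,1/2)$.

\paragraph{Approach and contributions.}
As in \cite{CGJ,KS}, we prove a lower bound on entropy by splitting the cube
along a coordinate. From Kramer and Saglam \cite{KS} we take two ideas. One is
to split along a coordinate that is weakly correlated with the output. The other
is to bound the resulting entropy gain by the Cauchy--Schwarz inequality, using
the small entropy of a supposed counterexample.

Their argument treats a set and its complement together. Here each cell has to
be treated alone, since different cells may need different coordinates. The
entropy term of one cell, $-u\ln u$, has bounded curvature near $u=1$. The gain
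can therefore be too small if the coordinate acts only where the posterior $u$
is close to one. We exclude this by choosing an extremal counterexample and
using its first-order optimality condition, an analogue of Lloyd's condition for
quantizers. This confines a counterexample to a cube of dimension
polylogarithmic in $1/p$. A counting argument then shows that no set does
asymptotically better there than the Hamming ball of radius one, which is the
cell of the Hamming-code quantizer in \cite{CT}.

We do not compute $p_0$ or $p_1$, and for intermediate $p$ we do not improve on
$k^*(p)\ge1$. Whether \eqref{eq:kbit} holds at every noise level remains open
for $2\le k\le6$.

\subsection{The local inequality}\label{sec:local}
From now on information is measured in nats, while $H_2$ remains in bits. Put
\[
 L=\ln2,\qquad h=LH_2(p),\qquad \psi(u)=-u\ln u,\qquad
 (Tf)(y)=\E[f(X)\mid Y=y].
\]
Expectations over a cube are uniform. The operator $T$ is self-adjoint, and we
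use the same letter in every dimension.

\paragraph{The entropy of a cell.}
For $A\subseteq\{0,1\}^n$, let $\mu(A)=2^{-n}|A|$ and $S(A)=\E\,\psi(T\one_A)$.
If $A_1,A_2,\ldots$ are the cells of $Q$, then $T\one_{A_a}$ is the posterior
probability of $A_a$, and so
\begin{equation}\label{eq:cells}
 I(Q(X);Y)=\sum_a\bigl[\psi(\mu(A_a))-S(A_a)\bigr].
\end{equation}
A subcube of density $\mu$ has $S=h\mu\log_2(1/\mu)$.

\paragraph{The candidate.}
Very small sets can have less entropy than this formula gives, so we flatten the
logarithm. Fix $\varepsilon\in(0,1)$ and put
\[
 K=(1-\varepsilon)\lambda\log_2\lambda,\qquad
 K'=(1-\varepsilon/2)\lambda\log_2\lambda,\qquad
 \eta=\frac1{L(K'-K)}.
\]
Let $g(0)=0$, and let $g'$ be continuous, equal to $1$ on $[0,K]$, linear on
$[K,K']$, and equal to $0$ on $[K',\infty)$. Define
\[
 B(\mu)=h\,\mu\,g(\ell),\qquad \ell=\log_2(1/\mu),\qquad B(0)=0 .
\]
Then $B'=h(g-g'/L)$. Apart from two points, $B''=-h(g'-g''/L)/(L\mu)$. Hence
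\begin{equation}\label{eq:B}
 B(\mu)\le h\mu\min\{\ell,K'\},\qquad B'(\mu)\ge-\frac hL,\qquad
 0\le-B''(\mu)\le\frac{(1+\eta)h}{L\mu}.
\end{equation}

\begin{theorem}[Local inequality]\label{thm:local}
If $p$ is small enough in terms of $\varepsilon$, then $S(A)\ge B(\mu(A))$ for
every $n$ and every $A\subseteq\{0,1\}^n$. The inequality is strict unless $A$
is empty or a subcube.
\end{theorem}

For a fixed set, dividing by $h$ and letting $p\to0$ recovers the logarithmic
form of the edge-isoperimetric inequality \cite{Harper}.

\paragraph{From the local inequality to Theorem~\ref{thm:main}(i).}
For small $p$ we have $(1+\eta)h<L$, so $\psi-B$ is strictly concave by
\eqref{eq:B}. Apply Theorem~\ref{thm:local} to the $2^k$ cells of $Q$, including
the empty ones, and then apply Jensen's inequality. For $k\le K$,
\[
 I(Q(X);Y)\le\sum_a(\psi-B)(\mu(A_a))\le2^k(\psi-B)(2^{-k})=k(L-h).
\]
This is \eqref{eq:kbit} in nats. The second inequality is an equality exactly
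when all densities are $2^{-k}$. The first is then an equality exactly when all
cells are subcubes.

The first inequality also gives
\[
 I(Q(X);Y)\le\bigl(1-H_2(p)\bigr)H(Q(X))
\]
whenever every nonempty cell has density at least $2^{-K}$. For nonconstant
biased Boolean functions in this range, this is stronger than both the
Courtade--Kumar bound and its refinement in \cite{KS}.

\subsection{Outline of the proof of the local inequality}
We take a counterexample of least dimension $n$ that minimizes $S-B$, and we
show that it is a down-set. The first-order condition implies that every
coordinate has bias at least of order $1/\lambda$ on this set, which bounds $n$
by a power of $\lambda$. Single bit errors then account for almost all of the
entropy. A second estimate of the gain shows that $n\le(1+o(1))K'$ and that the
points of the set have average Hamming weight at most four.

Such a set has a larger edge boundary than the isoperimetric bound, which adds
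entropy. It saves entropy at outside points that have several neighbors in the
set. We show that the saving can compensate for the addition only if
$n\ge(1-o(1))\lambda\log_2\lambda$, a contradiction.

\subsection{Computation and organization of the paper}
No step is computer-assisted, and the one-bit theorem is not used.
Part~\ref{part:low} treats low noise. Sections~\ref{sec:minimal}--\ref{sec:assembly}
prove Theorem~\ref{thm:local}, and Section~\ref{sec:construction} proves
Theorem~\ref{thm:main}(ii). Part~\ref{part:high} proves Theorem~\ref{thm:high}.
Results from the literature are stated where they are needed.

\part{Low Noise}\label{part:low}

\section{Notation and reduction to a minimal set}\label{sec:minimal}
In this part $\varepsilon$ is fixed and $p$ is sufficiently small. The symbols
$o(\cdot)$ and $O(\cdot)$ refer to $p\to0$. They are uniform in the dimension
and in the set. Put $q=1-p$ and $\Lambda=\ln(1/p)=L\lambda$. Then
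\[
 h\le p(\Lambda+1),\qquad K'=O(\Lambda\ln\Lambda),\qquad \eta\Lambda=o(1).
\]
We also use the standard bounds
\begin{equation}\label{eq:H2}
 \frac{t^2}{2L}\le1-H_2\Bigl(\frac{1-t}2\Bigr)\le t^2\qquad(|t|\le1).
\end{equation}

Let $F(A)=S(A)-B(\mu(A))$. The empty set and all subcubes have $F\ge0$. Call any
other set \emph{exceptional} if $F\le0$. Theorem~\ref{thm:local} says that there
are no exceptional sets. Suppose otherwise. Let $n$ be the least dimension that
contains one, and let $A$ minimize $F$ among the exceptional subsets of
$\{0,1\}^n$. Then $A$ minimizes $F$ among all subsets of $\{0,1\}^n$, and every
set in dimension $n-1$ has $F\ge0$. This set $A$ is fixed until the end of
Section~\ref{sec:assembly}. Write
\[
 \mu=\mu(A),\qquad \ell=\log_2(1/\mu),\qquad u=T\one_A>0 .
\]

Given a coordinate $i$, let $A^0,A^1\subseteq\{0,1\}^{n-1}$ be the sections of
$A$ at $x_i=0,1$. Put $\delta_i=|A^1|/|A|$ and $a_j=T\one_{A^j}$. The two
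sections of $u$ are $u_0=qa_0+pa_1$ and $u_1=pa_0+qa_1$. Therefore
\begin{equation}\label{eq:split}
 2S(A)=S(A^0)+S(A^1)+G_i,\qquad G_i=\E\gamma,\qquad
 \gamma=\psi(u_0)+\psi(u_1)-\psi(a_0)-\psi(a_1).
\end{equation}
We call $G_i$ the \emph{gain}. A \emph{down-set} is a set that is closed under
changing ones to zeros. The next lemma uses the compression of Courtade and
Kumar \cite{CK}.

\begin{lemma}[Monotonicity]\label{lem:down}
After complementing some coordinates, $A$ is a down-set and $0<\delta_i<1/2$ for
every $i$.
\end{lemma}
\begin{proof}
Suppose that neither section in direction $i$ contains the other. Then
$\alpha=T\one_{A^0\setminus A^1}$ and $\beta=T\one_{A^1\setminus A^0}$ are
everywhere positive. Replace the sections by $A^0\cup A^1$ and $A^0\cap A^1$.
This preserves $\mu$ and $u_0+u_1$, and it increases $|u_0-u_1|$ from
$(1-2p)|\alpha-\beta|$ to $(1-2p)(\alpha+\beta)$. Since $\psi$ is strictly
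concave, $F$ decreases, which is impossible. So the sections are nested in every
direction, and we may arrange that $A^1\subseteq A^0$ always.

If $\delta_i=1/2$, then $A^0=A^1$ and $F(A)=F(A^0)$. If $\delta_i=0$, then
$\gamma=ha_0$ and $G_i=2h\mu$. Since
$B(\mu)-\frac12B(2\mu)=h\mu(g(\ell)-g(\ell-1))\le h\mu$, we get
$F(A)\ge\frac12F(A^0)$. In either case $A^0$ would be exceptional, contrary to
the choice of $n$.
\end{proof}

When the coordinate is fixed, we drop its index and write
\[
 t=1-2\delta,\qquad P=A^0\setminus A^1,\qquad
 \Delta=a_0-a_1=T\one_P>0,\qquad d=\mu(P)=2\mu t .
\]
Differentiating $s\mapsto\psi(a_0-s)+\psi(a_1+s)$ gives
\begin{equation}\label{eq:gamma}
 \gamma=\int_0^{p\Delta}\ln\frac{a_0-s}{a_1+s}\,ds
 \ \ge\ p\Delta\ln\frac{u_0}{u_1}
 \ \ge\ p(1-2p)\frac{\Delta^2}{u_0}\ >\ 0 .
\end{equation}

\begin{lemma}[Upper bound for the gain]\label{lem:upper}
Every coordinate satisfies
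\begin{equation}\label{eq:Gupper}
 G\le2(1+\eta)h\mu\bigl(1-H_2(\delta)\bigr)\le2(1+\eta)h\mu t^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:subadd}
 \sum_{i=1}^n\bigl(1-H_2(\delta_i)\bigr)\le\ell<K'+1 .
\end{equation}
\end{lemma}
\begin{proof}
Since $F(A)\le0$ and both sections have $F\ge0$, identity \eqref{eq:split} gives
\begin{equation}\label{eq:jensen}
 G\le2B(\mu)-B(2\mu(1-\delta))-B(2\mu\delta).
\end{equation}
By \eqref{eq:B}, the function $(1+\eta)h\,x\log_2(1/x)-B(x)$ is concave. So the
right side of \eqref{eq:jensen} can only increase when $B(x)$ is replaced by
$(1+\eta)h\,x\log_2(1/x)$. Together with \eqref{eq:H2}, this gives
\eqref{eq:Gupper}.

If $\ell\ge K'+1$, then $B$ is linear on $[0,2\mu]$, and \eqref{eq:jensen}
contradicts \eqref{eq:gamma}. Finally, subadditivity of entropy for a uniform
point of $A$ gives $n-\ell\le\sum_iH_2(\delta_i)$.
\end{proof}

\begin{lemma}[First-order condition]\label{lem:first}
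Every $x\notin A$ satisfies $T[\ln(1/u)](x)\ge1/2$.
\end{lemma}
\begin{proof}
Add $x$ to $A$. By concavity of $\psi$ and self-adjointness of $T$,
\[
 S(A\cup\{x\})-S(A)\le\E\bigl[\psi'(u)\,T\one_{\{x\}}\bigr]
 =2^{-n}\bigl(T[\ln(1/u)](x)-1\bigr).
\]
By \eqref{eq:B}, the value of $B$ decreases by at most $2^{-n}h/L$. Since $F$
cannot decrease, $T[\ln(1/u)](x)\ge1-h/L\ge1/2$.
\end{proof}

\section{Lower bounds for the gain}\label{sec:gain}
We compare \eqref{eq:Gupper} with two lower bounds. The first holds in any
dimension. The second uses the bound on $n$ that the first provides.

\begin{proposition}[Exclusion of weak coordinates]\label{prop:weak}
Every coordinate has $t\ge1/(8\Lambda)$. Consequently $n\le\Lambda^4$.
\end{proposition}
\begin{proof}
\emph{Proof outline.}
The first-order condition prevents $\Delta$ from concentrating where $u$ is near
one. The set has little entropy, so the rest of the cube carries little
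posterior mass. The Cauchy--Schwarz inequality then makes the gain large.

For $z\in P$, the point with $x_i=1$ and remaining coordinates $z$ lies outside
$A$. Lemma~\ref{lem:first} and $u_0\ge u_1$ give
\[
 \tfrac12\le T\bigl[q\ln(1/u_1)+p\ln(1/u_0)\bigr](z)\le T[\ln(1/u_1)](z).
\]
Multiplying by $\one_P$ and averaging, we get $\E[\Delta\ln(1/u_1)]\ge d/2$.

Suppose that $t<1/(8\Lambda)$. Then \eqref{eq:Gupper} gives
$G\le(1+\eta)h\,d\,t\le pd/4$, and so $\E[\Delta\ln(u_0/u_1)]\le d/4$ by
\eqref{eq:gamma}. Subtracting and applying the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
 \frac{d^2}{16}\le\Bigl(\E\bigl[\Delta\ln(1/u_0)\bigr]\Bigr)^2
 \le\E\frac{\Delta^2}{u_0}\cdot\E[u_0\ln^2u_0]
 \le2\,\E\frac{\Delta^2}{u_0}\cdot\E[u\ln^2u].
\end{equation}

Put $R=\ln(1/(\mu p))$, which is $O(\Lambda\ln\Lambda)$ by \eqref{eq:subadd}.
Where $u\ge\mu p$, we have $u\ln^2u\le R\,\psi(u)$. Elsewhere
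$u\ln^2u\le\mu pR^2$, because $u\ln^2u$ increases on $(0,e^{-2}]$. Since
$S(A)\le B(\mu)\le h\mu K'$,
\[
 \E[u\ln^2u]\le Rh\mu K'+\mu pR^2\le\mu p\Lambda^4 .
\]
Now \eqref{eq:gamma} and \eqref{eq:CS} give
\[
 G\ge\frac{p(1-2p)d^2}{32\mu p\Lambda^4}=\frac{(1-2p)\mu t^2}{8\Lambda^4}.
\]
This contradicts \eqref{eq:Gupper}, because $t>0$ and $h\Lambda^4\to0$.

Finally, \eqref{eq:H2} and \eqref{eq:subadd} give
$n\le128L\Lambda^2(K'+1)\le\Lambda^4$.
\end{proof}

Let $w=\sum_i\delta_i$. This is the average Hamming weight of a point of $A$.

\begin{proposition}[Bounded average weight]\label{prop:weight}
We have
\[
 w\le4,\qquad n\le(1+o(1))K',\qquad \log_2n=(1+o(1))\log_2\lambda,\qquad |A|>n .
\]
\end{proposition}
\begin{proof}
Fix a coordinate for which $\delta=\delta_i$ is largest. Let
$\chi(y)=(1+y)\ln(1+y)-y\ln y$. This function is increasing and concave, with
$\chi(0)=0$ and $\chi(y)\le1+\ln(1+y)$. It satisfies
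\begin{equation}\label{eq:chi}
 \int_0^p\ln\frac1{py+s}\,ds=p\bigl(\Lambda+1-\chi(y)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 1: the gain on $P$.}
On $P$ we have $a_0\ge1-np$, $a_1\le np$, and $1-2np\le\Delta\le1$. Split the
logarithm in the integral \eqref{eq:gamma}. The term $\ln(a_0-s)$ contributes
$O(np^2)$. The term $\ln(1/(a_1+s))$ is decreasing in $s$, so its integral over
$[0,p\Delta]$ is at least $\Delta$ times its integral over $[0,p]$. As
$np\Lambda=o(1)$, identity \eqref{eq:chi} gives
\[
 \gamma\ge p\bigl(\Lambda+1-\chi(a_1/p)-o(1)\bigr)\qquad\text{on }P .
\]
The set $P$ is disjoint from $A^1$, and therefore
$\E[\one_Pa_1]=\E[\one_{A^1}T\one_P]\le2\mu\delta\,np$. Hence the mean of $a_1/p$
on $P$ is at most $\xi:=n\delta/t$. Since $\gamma\ge0$ outside $P$, Jensen's
inequality gives
\[
 G\ge2\mu t\,p\bigl(\Lambda+1-\chi(\xi)-o(1)\bigr).
\]
Compare this with the first inequality in \eqref{eq:Gupper}. Using
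$h\le p(\Lambda+1)$, $1-H_2(\delta)\le t$, and $\eta\Lambda=o(1)$, we obtain
\begin{equation}\label{eq:key}
 \Lambda\bigl(H_2(\delta)-2\delta\bigr)\le t\bigl(\chi(\xi)+o(1)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: a first bound on $\delta$.}
By \eqref{eq:H2}, $H_2(\delta)-2\delta\ge t-t^2=2\delta t$.
Proposition~\ref{prop:weak} gives $\xi\le4\Lambda^5$, so that
$\chi(\xi)=O(\ln\Lambda)$. Thus \eqref{eq:key} implies
$\delta=O(\ln\Lambda/\Lambda)$. It follows that $t=1-o(1)$ and, by
\eqref{eq:subadd}, that $n\le(1+o(1))K'$.

\smallskip\noindent\emph{Step 3: a second bound on $\delta$.}
By Step 2,
\[
 \Lambda\bigl(H_2(\delta)-2\delta\bigr)
 \ge\Lambda\delta\Bigl(\log_2\frac1\delta-2\Bigr)
 \ge(1-o(1))L\delta\,\lambda\log_2\lambda
 \ge(1-o(1))\frac{L\xi}{1-\varepsilon/2}\ge L\xi .
\]
So \eqref{eq:key} gives $L\xi-\chi(\xi)\le o(1)$. The function $Ly-\chi(y)$ is
convex and vanishes at $0$. At $y=4$ it equals $\ln(4096/3125)>0$. Hence $\xi<4$,
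and $w\le n\delta<4$.

\smallskip
Finally, $A$ is a down-set with every $\delta_i>0$, so it contains the origin
and all unit vectors. Thus $|A|>n$ and $w\ge1-1/|A|\ge1/2$. It follows that
$n\ge1/(2\delta)$, which is at least of order $\Lambda/\ln\Lambda$. Together with
Step 2, this gives $\log_2n=(1+o(1))\log_2\lambda$.
\end{proof}

\section{Down-sets of bounded average weight}\label{sec:count}
We identify points of the cube with subsets of $\{1,\ldots,n\}$. For a down-set
$E$ and $z\in E$, let $D(z)$ be the number of $a\notin z$ with
$z\cup\{a\}\in E$. The proof of the next lemma uses the standard device of
passing to a subgraph of large minimum degree.

\begin{lemma}[Second moment of the upward degree]\label{lem:count}
Fix $\theta\in(0,1)$ and let $n$ be large in terms of $\theta$. If
$E\subseteq\{0,1\}^n$ is a down-set with $|E|=n^\nu$ and average weight at most
$4$, then
\[
 \sum_{z\in E}D(z)^2\le(\nu+5\theta)\,n|E| .
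\]
\end{lemma}
\begin{proof}
We have $\sum_zD(z)=\sum_{x\in E}|x|\le4|E|$ and $D\le n$. This settles the case
$\nu\ge4$. Otherwise put $m=\lfloor\nu+\theta\rfloor+1\le5$.

Form a bipartite graph on a lower and an upper copy of $E$. Join a lower vertex
$z$ to each upper vertex $z\cup\{a\}$, $a\notin z$, by an edge of weight $D(z)$.
The total weight is $\sum_zD(z)^2$. Keeping the weights fixed, repeatedly delete
an upper vertex with fewer than $m$ remaining edges, or a lower vertex with
fewer than $\theta n$ remaining edges. The total weight deleted is at most
\[
 (m-1)n|E|+\theta n\sum_zD(z)\le(\nu+5\theta)n|E| .
\]
It is therefore enough to show that no upper vertex survives.

Suppose that $x_0$ survives. Let $E_j$ consist of the surviving upper vertices
$x$ with $|x|=|x_0|$ and $|x\setminus x_0|=j$. Take $j<m$ and $x\in E_j$. Of the
$m$ or more surviving neighbors $x\setminus\{a\}$ of $x$, at least one has
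$a\in x_0$. This neighbor has at least $\theta n$ surviving neighbors
$(x\setminus\{a\})\cup\{a'\}$. At most $j+1$ of them have $a'\in x_0$, and the
others lie in $E_{j+1}$. Each member of $E_{j+1}$ arises in this way from at most
$(j+1)^2$ members of $E_j$. Thus $|E_{j+1}|\ge|E_j|(\theta n-5)/25$. For large
$n$ we conclude that
\[
 |E|\ge|E_m|\ge\Bigl(\frac{\theta n-5}{25}\Bigr)^m\ge n^{m-\theta}>n^\nu,
\]
a contradiction.
\end{proof}

\section{Assembly of the local inequality}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Proof outline.}
We bound $S(A)$ from below by counting single bit errors. The condition
$F(A)\le0$ then requires many outside points with several neighbors in $A$, and
Lemma~\ref{lem:count} shows that there are too few.

Let $N=|A|=n^\nu$. By Proposition~\ref{prop:weight}, $\nu>1$. Since $A$ is a
down-set, it contains $Nw$ edges of the cube, and its edge boundary has size
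$\partial=N(n-2w)$. For any point $y$, let $s(y)$ be the number of boundary edges
at $y$.

If $y\in A$, then $u(y)\ge q^n$ and $1-u(y)\ge s(y)pq^{n-1}$. Hence
\[
 \psi(u(y))\ge u(y)(1-u(y))\ge q^{2n}p\,s(y).
\]
If $y\notin A$, then $s(y)pq^{n-1}\le u(y)\le np<1/e$. Since $\psi$ increases on
$[0,1/e]$,
\[
 \psi(u(y))\ge q^{2n}p\,s(y)\bigl(\Lambda-\ln s(y)\bigr),
\]
where $0\ln0=0$. Sum these bounds over $y$. As $1-q^{2n}\le2np$ and
$n^2p\Lambda=o(1)$,
\[
 2^nS(A)\ge p\Bigl[(\Lambda+1)\partial-\sum_{y\notin A}s(y)\ln s(y)-o(N)\Bigr].
\]
On the other hand, $2^nS(A)\le2^nB(\mu)\le p(\Lambda+1)N(n-\log_2N)$. Therefore
\begin{equation}\label{eq:final}
 (\Lambda+1)(\log_2N-2w)\le\frac1N\sum_{y\notin A}s(y)\ln s(y)+o(1).
\end{equation}

For every integer $s\ge1$ we have $\ln s\le L(s-1)$. The neighbors in $A$ of a
point $y\notin A$ have the form $y\setminus\{a\}$. Two such neighbors both cover
$z=y\setminus\{a,a'\}\in A$, and the triple $(z,a,a')$ determines $y$. By
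Proposition~\ref{prop:weight}, $w\le4$ and $n\to\infty$ as $p\to0$. So
Lemma~\ref{lem:count} gives
\[
 \sum_{y\notin A}s\ln s\le L\sum_{y\notin A}s(s-1)\le L\sum_{z\in A}D(z)^2
 \le L(\nu+o(1))\,nN .
\]
The right side of \eqref{eq:final} is thus at most $(1+o(1))L\nu K'$. The left
side is at least
$\Lambda(\nu\log_2n-8)=(1-o(1))L\nu\,\lambda\log_2\lambda$. Since
$K'=(1-\varepsilon/2)\lambda\log_2\lambda$, this is impossible for small $p$.
Hence there is no exceptional set.
\end{proof}

\section{A matching construction}\label{sec:construction}
Hamming codes exist only for lengths $2^r-1$. To obtain the sharp constant for
all small $p$, we replace them in the construction of \cite{CT} by almost perfect
packings. Kabatianskii and Panchenko \cite{KP} proved that $\{0,1\}^n$ contains
$(1-o(1))2^n/(n+1)$ disjoint Hamming balls of radius one as $n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
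Put
\[
 n=\lceil(1+\varepsilon)\lambda\log_2\lambda\rceil,\qquad
 r=\lceil\log_2(n\ln n)\rceil,\qquad k=n-r .
\]
It suffices to violate \eqref{eq:kbit} for this $k$. Take a packing as above, and
list the points of the cube so that those of each ball are consecutive. Cut the
list into $2^k$ intervals of length $2^r$, and let these be the cells of $Q$.
Fewer than $2^k$ balls are cut, and they contain a fraction at most
$(n+1)2^{-r}=o(1)$ of the cube. So with probability $1-o(1)$ we have
$X=z\oplus e_j$, where $z$ is the center of an uncut ball and $e_j$ is a unit
vector.

Suppose in addition that $Y=X\oplus e_i$ for some $i\ne j$. The point
$z\oplus e_i$ lies in the same cell as $X$ and is equally close to $Y$. On this
event the posterior probability of $X$ given $(Q(X),Y)$ is at most $1/2$. Hence
\[
 H(X\mid Q(X),Y)\ge(1-o(1))(n-1)pq^{n-1}L=(1-o(1))\,Lpn .
\]
Since $H(Q(X))=kL$ and $H(X\mid Y)=nh$, the chain rule gives
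\[
 I(Q(X);Y)-k(L-h)=H(X\mid Q(X),Y)-rh .
\]
Here $rh=(1+o(1))Lp\,\lambda\log_2\lambda$, so the difference is positive for
small $p$.
\end{proof}

\part{High Noise}\label{part:high}
In this part we write $\rho=1-2p$ and
\begin{equation}\label{eq:C}
 C=L-h=\tfrac12\ln(1-\rho^2)+\rho\atanh\rho
 =\sum_{j\ge1}\frac{\rho^{2j}}{2j(2j-1)} .
\end{equation}

\section{The two-bit inequality}\label{sec:two}
In this section the cube is $\{-1,1\}^n$. For $v\ge0$, let
$\Ent(v)=\E[v\ln(v/\E v)]$. We use two known results. The first is the bound
$\Ent(Tv)\le\rho^2\Ent(v)$ of \cite{AG}. The second is Bonami's hypercontractive
inequality (see \cite{OD}), by which the noise operator with correlation
$1/\sqrt2$ is a contraction from $L^2$ to $L^3$ and from $L^{3/2}$ to $L^2$.
Factoring this operator out of $T$ gives, for $\E f=0$ and $\rho\le1/\sqrt2$,
\begin{equation}\label{eq:hyper}
 \|Tf\|_3\le\sqrt2\,\rho\|f\|_2,\qquad \|Tf\|_2\le\sqrt2\,\rho\|f\|_{3/2}.
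\end{equation}

\begin{proposition}[Local inequality at high noise]\label{prop:high}
There is $\rho_0>0$ such that $\Ent(T\one_A)\le C/2$ for $0<\rho\le\rho_0$, every
$n$, and every $A\subseteq\{-1,1\}^n$.
\end{proposition}

The summands in \eqref{eq:cells} are the numbers $\Ent(T\one_{A_a})$, so the
proposition gives the bound in Theorem~\ref{thm:high}(i). Subcubes of
codimension one and two attain the value $C/2$. The cube can be partitioned into
two, three, or four such subcubes, which proves sharpness.

\begin{proof}
\emph{Proof outline.}
We follow the pattern of the one-bit arguments in \cite{OSW,Sam}. A violating set
almost attains the bound $W\le\mu/2$ of Fu, Wei, and Yeung \cite{FWY} on its
degree-one Fourier weight $W$. A variant of the Friedgut--Kalai--Naor theorem
\cite{FKN} then places it near a subcube. There we use an expansion like those of
\cite{Yu,KT2} around a dictator.

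Suppose that there are sequences $\rho\to0$ and $A$ with
$\Ent(u)>C/2\ge\rho^2/4$, where $u=T\one_A$. Put $\mu=\mu(A)$. Since
$\Ent(u)\le\rho^2\psi(\mu)$, we have $\psi(\mu)>1/4$, and hence $\mu\ge1/10$.

\smallskip\noindent\emph{Step 1: the degree-one weight.}
Let $W=\sum_i(\E[x_i\one_A])^2$. For $s\ge-1$ we have
$(1+s)\ln(1+s)\le s+s^2/2+|s|^3/2$. Taking $s=u/\mu-1$ and using
\eqref{eq:hyper} gives $\Ent(u)\le\rho^2W/(2\mu)+O(\rho^3)$. Hence
$W\ge\mu/2-o(1)$.

Let $f(x)=\one_A(x)-\one_A(-x)$, and let $f_1=\sum_ic_ix_i$ be its degree-one
part. Then $\E f_1^2=4W$ and $\E f^2=2\mu-2\mu(A\cap-A)$. By Parseval's identity,
\[
 \|f-f_1\|_2\to0\qquad\text{and}\qquad\mu(A\cap-A)\to0 .
\]

\smallskip\noindent\emph{Step 2: a nearby subcube.}
Since $f$ is integer-valued, $\prod_i\cos(2\pi c_i)=\E\cos(2\pi f_1)\to1$. Let
$c_i'$ be a multiple of $1/2$ nearest to $c_i$, and put $f'=\sum_ic_i'x_i$. We
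have $|\cos(2\pi c_i)|\le\exp(-2\pi^2(c_i-c_i')^2)$. It follows that
$\sum_i(c_i-c_i')^2\to0$, and so $\|f-f'\|_2\to0$.

Eventually $0<\E f'^2\le1$, so $f'$ depends on at most four coordinates. Its
values are multiples of $1/2$, each taken with probability at least $1/16$. They
must therefore eventually lie in $\{-1,0,1\}$. Up to permutations and signs of
the coordinates, this leaves $f'=x_1$ or $f'=(x_1+x_2)/2$. Thus
$A^*=\{f'=1\}$ is a subcube of codimension $j\in\{1,2\}$. Because
$\{f=1\}=A\setminus(-A)$, the density $\tau$ of the symmetric difference of $A$
and $A^*$ tends to zero.

\smallskip\noindent\emph{Step 3: expansion at the subcube.}
Let $v=2^jT\one_{A^*}=\prod_{i\le j}(1+\rho x_i)$. Then $\E v=1$, and eventually
$v\ge1/2$. Using $\ln y\le y-1$,
\[
 \Ent(u)=\E[u\ln v]+\E\Bigl[u\ln\frac u{\mu v}\Bigr]
 \le\E[\one_AT\ln v]+\E\frac{(u-\mu v)^2}{\mu v}.
\]
The function $\one_A-2^j\mu\one_{A^*}$ has mean zero and $L^{3/2}$ norm
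$O(\tau^{2/3})$. By \eqref{eq:hyper}, the last term is $O(\rho^2\tau^{4/3})$.

By \eqref{eq:C}, the function $T\ln v$ equals $jC\ge\rho^2/2$ on $A^*$. Outside
$A^*$ it is at most $2C-2\rho\atanh\rho=\ln(1-\rho^2)\le-\rho^2$. Since
$j2^{-j}=1/2$,
\[
 \Ent(u)\le\frac C2-\frac{\rho^2\tau}2+O(\rho^2\tau^{4/3}).
\]
This is at most $C/2$ once $\tau$ is small, a contradiction.
\end{proof}

\section{A seven-bit counterexample}\label{sec:seven}
Like \cite{CT,MB}, we map each point to a nearest word of a code and examine the
coefficient of $\rho^2$. Our code is nonlinear, and we break ties so that the
errors concentrate on one coordinate. The only input is the punctured
Nordstrom--Robinson code \cite{NR,MS}. It is a set
$\mathcal N\subseteq\{0,1\}^{15}$ of $256$ words that has minimum distance $5$ and
is closed under complementation.

\begin{proof}[Proof of Theorem~\ref{thm:high}\textup{(ii)}]
\emph{Step 1: points far from $\mathcal N$.}
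We recall the count behind the Johnson bound. Fix a point, and consider the
codewords at distance $2$ or $3$ from it. The sets of coordinates in which they
differ from the point are pairwise disjoint, and at most one has size $2$. Hence
there are at most five such codewords. There are none if the point is within
distance $1$ of $\mathcal N$.

The number of points at distance at least $2$ from $\mathcal N$ is
$2^{15}-256\cdot16=256\cdot112$. The number of pairs of a point and a codeword at
distance $2$ or $3$ is $256(105+455)=5\cdot256\cdot112$. So each of these points
has exactly five such codewords.

\smallskip\noindent\emph{Step 2: the shortened code.}
Let $\mathcal N_b=\{x\in\{0,1\}^{14}:(x,b)\in\mathcal N\}$ for $b=0,1$. Both sets
have $128$ elements. The balls of radius $2$ around $\mathcal N_0$ are disjoint,
and each has $106$ points. The remaining $22\cdot128$ points of $\{0,1\}^{14}$
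consist of $\mathcal N_1$ and a set $U$ of size $21\cdot128$.

If $x\in U$, then $(x,0)$ is at distance at least $2$ from $\mathcal N$. At most
one of its five codewords differs from it in the last coordinate. So $x$ is at
distance $3$ from at least four words of $\mathcal N_0$, and the differences cover
at least $12$ of the $14$ coordinates. By averaging, some coordinate, say the
first, is covered for at least $\fr{12}{14}|U|=18\cdot128$ points of $U$.

A point of $\mathcal N_1$ is at distance at least $4$ from $\mathcal N_0$. Its
neighbors lie outside $\mathcal N_1$, so that distance is exactly $4$.

\smallskip\noindent\emph{Step 3: the quantizer.}
Let $Q(x)$ be a nearest word of $\mathcal N_0$, chosen to differ from $x$ in the
first coordinate whenever possible. Then $Q$ takes $2^7$ values. Let $128\,n_j$ be
the number of $x\in U\cup\mathcal N_1$ with $x_j\ne Q(x)_j$. By Step 2,
\[
 n_1\ge18,\qquad\sum_{j=1}^{14}n_j=3\cdot21+4=67 .
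\]
Each ball of radius $2$ contains $14$ points that differ from its center in
coordinate $j$. Thus $m_j:=1-2\Pr[X_j\ne Q(X)_j]=(50-n_j)/64$, and
\[
 \sum_jm_j^2=\frac{28300+\sum_jn_j^2}{4096}
 \ge\frac{28300+18^2+49^2/13}{4096}>7.033 .
\]
The bits $Y_j$ are independent and uniform, and $Y_j\oplus Q(X)_j$ has bias
$\rho m_j$. By \eqref{eq:H2},
\[
 I(Q(X);Y)\ge\sum_j\bigl[L-H(Y_j\oplus Q(X)_j)\bigr]
 \ge\frac{\rho^2}2\sum_jm_j^2>7.033\,\frac{\rho^2}2 .
\]
For $0<\rho\le0.16$, that is, for $0.42\le p<1/2$, the series \eqref{eq:C} gives
\[
 7C\le7\Bigl(1+\frac{\rho^2}{6(1-\rho^2)}\Bigr)\frac{\rho^2}2<7.031\,\frac{\rho^2}2 .
\]
Hence $I(Q(X);Y)>7C$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AG} R.~Ahlswede and P.~G\'acs,
\emph{Spreading of sets in product spaces and hypercontraction of the Markov operator},
Ann. Probab., vol.~4, pp.~925--939, 1976.

\bibitem{CT} V.~Chandar and A.~Tchamkerten,
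\emph{Most informative quantization functions},
Information Theory and Applications Workshop, 2014.

\bibitem{CGJ} Z.~Chen, A.~Gohari, A.~Javanmard, H.~Lin, V.~Mirrokni, C.~Nair, and D.~P.~Woodruff,
\emph{A proof of the most informative Boolean function conjecture},
arXiv:2609.24931, 2026.

\bibitem{CK} T.~A.~Courtade and G.~R.~Kumar,
\emph{Which Boolean functions maximize mutual information on noisy inputs?},
IEEE Trans. Inf. Theory, vol.~60, pp.~4515--4525, 2014.

\bibitem{FKN} E.~Friedgut, G.~Kalai, and A.~Naor,
\emph{Boolean functions whose Fourier transform is concentrated on the first two levels},
Adv. in Appl. Math., vol.~29, pp.~427--437, 2002.

\bibitem{FWY} F.-W.~Fu, V.~K.~Wei, and R.~W.~Yeung,
\emph{On the minimum average distance of binary codes: linear programming approach},
Discrete Appl. Math., vol.~111, pp.~263--281, 2001.

\bibitem{Harper} L.~H.~Harper,
\emph{Optimal assignments of numbers to vertices},
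J. Soc. Indust. Appl. Math., vol.~12, pp.~131--135, 1964.

\bibitem{HO} W.~Huleihel and O.~Ordentlich,
\emph{How to quantize $n$ outputs of a binary symmetric channel to $n-1$ bits?},
arXiv:1701.03119, 2017.

\bibitem{JMW} A.~Javanmard, V.~Mirrokni, and D.~P.~Woodruff,
\emph{A proof of the symmetric $q$-stability conjecture for Boolean functions on $[1/2,9]$},
arXiv:2612.11578, 2026.

\bibitem{KP} G.~A.~Kabatianskii and V.~I.~Panchenko,
\emph{Packings and coverings of the Hamming space by unit balls},
Problems Inform. Transmission, vol.~24, pp.~261--272, 1988.

\bibitem{KS} D.~Kramer and M.~Saglam,
\emph{On the most informative Boolean function under noise},
arXiv:2611.05430, 2026.

\bibitem{KT} V.~K.~Ky and T.~Tran,
\emph{Dictators are most informative}, arXiv:2609.24184, 2026.

\bibitem{KT2} V.~K.~Ky and T.~Tran,
\emph{Stability of the Courtade--Kumar inequality}, arXiv:2609.31797, 2026.

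\bibitem{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane,
\emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{MB} H.~Mahdavifar and A.~Beirami,
\emph{The most informative bit and beyond: A proof of the Courtade--Kumar conjecture and multibit extensions},
arXiv:2609.26444, 2026.

\bibitem{NR} A.~W.~Nordstrom and J.~P.~Robinson,
\emph{An optimum nonlinear code}, Inform. Control, vol.~11, pp.~613--616, 1967.

\bibitem{OD} R.~O'Donnell,
\emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{OAI1} OpenAI,
\emph{Sharp binary-information contraction on the discrete cube},
preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{OAI2} OpenAI,
\emph{Hellinger contraction with arbitrary Boolean output bias},
preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{OSW} O.~Ordentlich, O.~Shayevitz, and O.~Weinstein,
\emph{Dictatorship is the most informative balanced function at the extremes},
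ECCC Report TR15-084, 2015.

\bibitem{Sam} A.~Samorodnitsky,
\emph{On the entropy of a noisy function},
IEEE Trans. Inf. Theory, vol.~62, pp.~5446--5464, 2016.

\bibitem{Yu} L.~Yu,
\emph{Local optimality of dictator functions with applications to Courtade--Kumar and Li--M\'edard conjectures},
arXiv:2410.10147, 2024.

\bibitem{Yu2} L.~Yu,
\emph{Noise stability on the hypercube: Order $7/8$}, arXiv:2611.00868, 2026.

\end{thebibliography}
\end{document}
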